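# A short proof of the feedback capacity theorems for the broadcast erasure channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang determined the feedback capacity region of the broadcast packet erasure channel for three receivers, for symmetric channels, and for independent erasures with one-sidedly fair rates. He also gave inner and outer bounds for any number of receivers. We give a short, self-contained proof of all these results. One random linear code covers every case. It has no queues, counters or phases, and its schedule is drawn independently of the feedback. A union bound shows that it succeeds under a family of cut inequalities. With three receivers, each receiver has only five cuts to check.

## 1. Introduction

### 1.1 The model and the theorem

Write $[K]=\{1,\dots,K\}$, $B+k=B\cup\{k\}$ and $B-k=B\setminus\{k\}$.

A transmitter holds independent uniform messages $M_k\in\mathbb F_q^{m_k}$, one for each receiver $k\in[K]$. In slot $t\in[n]$ it sends $Y_t\in\mathbb F_q$. The receivers in a random set $S_t\subseteq[K]$ get $Y_t$, and the others get an erasure. The sets $S_t$ are i.i.d. copies of an arbitrary random set $S$ and are independent of the messages. Feedback allows $Y_t$ to depend on $S^{t-1}=(S_1,\dots,S_{t-1})$ as well as on the messages. Each receiver decodes from its own outputs alone.

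A vector $R\ge0$ is *achievable* if there are codes with $n\to\infty$, $m_k/n\to R_k$ and vanishing error probability. As in [1], the field may grow with $n$. The capacity region $\mathcal C$ is the closure of the set of achievable vectors.

Put $p(A)=\Pr(S\cap A\ne\emptyset)$, and abbreviate $p(\{k\})$ to $p_k$, $p(\{i,j\})$ to $p_{ij}$, and so on. We assume that all $p_k>0$, since a receiver with $p_k=0$ has rate zero and can be deleted. Let $\mathcal O$ be the set of $R\ge 0$ such that

$$\sum_{j=1}^K\frac{R_{\pi(j)}}{p(\{\pi(1),\dots,\pi(j)\})}\le1\qquad\text{for every ordering }\pi\text{ of }[K].\tag{1}$$

**Theorem 1** (Wang [1, Propositions 1–5]).

**(a)** For every channel, $\mathcal C\subseteq\mathcal O$.

**(b)** If $K=3$, then $\mathcal C=\mathcal O$, whatever the law of $S$.

**(c)** If $\Pr(S=s)$ depends only on $|s|$, then $\mathcal C=\mathcal O$.

**(d)** Suppose that erasures are independent across receivers, $p_1\le\dots\le p_K$, and $R_1(1-p_1)\ge\dots\ge R_K(1-p_K)$. Then $R\in\mathcal C$ if and only if $\sum_kR_k/p([k])\le1$.

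**(e)** For every channel, $R\in\mathcal C$ if there are nonnegative numbers $x_T$, for $T\subseteq[K]$, and $w_k(B,U)$, for $U\subseteq B\subseteq[K]-k$, such that $\sum_Tx_T\le1$ and

$$x_{U+k}\ge\sum_Bw_k(B,U),\tag{2a}$$

$$p([K])\,w_k(\emptyset,\emptyset)\ge R_k,\tag{2b}$$

$$p([K]\setminus E)\sum_Uw_k(E,U)\ \ge\sum_{(B,U):\,E\not\subseteq B}w_k(B,U)\Pr(U\cup S=E).\tag{2c}$$

These are required for every $k$, every $U\subseteq[K]-k$ in (2a), and every nonempty $E\subseteq[K]-k$ in (2c).

Part (e) contains Wang's inner bound, in which $w_k(B,U)$ is written $w_{k;B\to U}$. His linear program also imposes causality constraints, which depend on an ordering of the subsets of $[K]$. We do not need them. Since (2) defines a convex set of rates, (e) also contains his convex hull over these orderings.

### 1.2 Previous proofs

Georgiadis and Tassiulas [3] settled $K=2$. The outer bound and the capacity results for larger $K$ were found independently by Wang [1] and by Gatzianas, Georgiadis and Tassiulas [2].

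- Wang maintains a coding vector and an overhearing set for every packet, and proves two invariants by case analysis. For (b), he follows the queue lengths through ten sub-phases. For (c)–(e), he analyses a second schedule with $2^K-1$ phases.
- Gatzianas et al. maintain virtual queues, counters, and a basis for each receiver. They modify their algorithm to handle arbitrary three-receiver channels.

Later work gives other proofs in special cases. Ghorbel, Kobayashi and Yang [4] treat i.i.d. erasures by a recursion on multicast messages. He, Yang and Piantanida [5] obtain the symmetric case from a general joint source–channel scheme. Athanasiadou et al. give optimal XOR schemes for three receivers under a condition on the channel [6], and for four receivers with i.i.d. erasures [7]. I know of no earlier proof of (b) that avoids queues and their scheduling.

### 1.3 What is new

The contribution is the proof. All the achievability statements follow from one cut criterion, Theorem 2. Its code never decides which packet to serve, when a packet is finished, or when to change phase. There are therefore no queue lengths to compute and no basis invariant to maintain. The only outside tools are Hoeffding's inequality, Fano's inequality and the basic rules for entropy.

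The proof has three by-products.

1. If the decoders are told $S^n$, Theorem 1 holds over every fixed field, including $\mathbb F_2$. The fixed-field results of [1, 2] assume $q>K$.
2. The causality constraints in Wang's inner bound can be dropped, as stated in (e).
3. Wang's inner and outer bounds can differ for four receivers with independent erasures. This is shown in Section 5, which is not needed for Theorem 1.

Several ingredients are borrowed. The labelling rule below expresses the "code alignment" of [1] and the "tokens" of [2], and mixing a whole pool of packets appears in [2]. Random schedules were used for two receivers in [8]. Following one wrong message through a random code is a standard method in network coding [9, 10, 11]. The quantities $L(B)$ in Section 3 and the weights in Section 3.2 are from [1]. The converse is the known entropy argument, as in [4].

Our code uses the channel statistics, as Wang's model allows. The algorithms of [2] do not need them.

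## 2. The code

A **$k$-cut** is a nonempty family $\mathcal D$ of subsets of $[K]-k$ that is closed under taking subsets. Given weights $(x_T)_{T\subseteq[K]}$, its value is

$$c_k(\mathcal D)=\sum_{B\in\mathcal D}x_{B+k}\,\Pr(B\cup S\notin\mathcal D).$$

**Theorem 2.** *Let $x_T\ge0$ and $\sum_Tx_T\le1$. If $c_k(\mathcal D)\ge R_k$ for every $k$ and every $k$-cut $\mathcal D$, then $R$ is achievable. If the decoders are told $S^n$, then $R$ is achievable by linear codes over any fixed field.*

**Proof.** Increase $x_\emptyset$ so that $x$ is a probability distribution. This changes no cut value. Take $m_k=\max\{0,\lfloor nR_k-n^{3/4}\rfloor\}$. Until the last step, assume that the decoders know $S^n$.

**Encoding.** A *packet* is either one of the message coordinates or one of the transmissions $Y_1,\dots,Y_n$. Draw sets $T_1,\dots,T_n$ with law $x$, and a uniform coefficient $a_{t,u}\in\mathbb F_q$ for each slot $t$ and packet $u$, all independently. These choices form the codebook and are known to everyone. Each packet gets a permanent *label*, which is a subset of $[K]$.

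> 1. Each coordinate of $M_k$ has label $\{k\}$.
> 2. In slot $t$, send $Y_t=\sum_u a_{t,u}\,u$, summed over all existing packets $u$ whose label contains $T_t$.
> 3. After the feedback, give $Y_t$ the label $T_t\cup S_t$.

**Decoding.** Fix a receiver $k$ with $R_k>0$. Given a candidate for $M_k$, the receiver assigns a value to every packet whose label contains $k$, in time order.

- The coordinates of $M_k$ get their values from the candidate.
- If $k\in S_t\setminus T_t$, then $Y_t$ gets its received value.
- If $k\in T_t$, then the value of $Y_t$ is computed by rule 2. This is possible because every packet in that sum has $k$ in its label.

The receiver *accepts* the candidate if the computed and received values of $Y_t$ agree whenever $k\in T_t\cap S_t$. The true message is always accepted. It remains to show that, with high probability, no other candidate is.

**A wrong candidate defines a growing cut.** Fix $e\ne0$ and consider the candidate $M_k+e$. For a packet $u$ with $k$ in its label, let $d(u)$ be its assigned value minus its true value. Then $d=e$ on the coordinates of $M_k$, $d(Y_t)=0$ if $k\in S_t\setminus T_t$, and

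$$d(Y_t)=\sum_u a_{t,u}\,d(u)\qquad\text{if }k\in T_t,\tag{3}$$

with the same range of summation as in rule 2. In particular, $d$ does not depend on the messages.

Let $\mathcal D_t$ consist of the sets $B\subseteq[K]-k$ such that some packet $u$ existing before slot $t$ has a label containing $B+k$ and has $d(u)\neq0$. This family is closed under taking subsets, and it contains $\emptyset$ because $e\ne0$. So it is a $k$-cut. It can only grow with $t$, and it has at most $b=2^{K-1}$ members.

Say that slot $t$ *crosses* a $k$-cut $\mathcal D$ if $T_t=B+k$ for some $B\in\mathcal D$ with $B\cup S_t\notin\mathcal D$. Call slot $t$ a *test* if it crosses $\mathcal D_t$.

**There are many tests.** The slots cross any fixed $\mathcal D$ independently, each with probability $c_k(\mathcal D)\ge R_k$. Let $G$ be the event that, for every $k$-cut $\mathcal D$ and every interval $I\subseteq[n]$, at least $R_k|I|-n^{2/3}$ slots of $I$ cross $\mathcal D$. Hoeffding's inequality gives

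$$\Pr(G^c)\le 2^bn^2\exp(-2n^{1/3})\to0.$$

The event $G$ involves only the sets $T_t$ and $S_t$. Fix any values of these sets for which $G$ holds. Whatever $e$ and the coefficients are, $[n]$ splits into at most $b$ intervals on which $\mathcal D_t$ is constant. Hence there are always at least

$$N=\lfloor nR_k-bn^{2/3}\rfloor$$

tests.

**A wrong candidate rarely survives them.** Whether slot $t$ is a test is determined by the coefficients of earlier slots. At a test, some $d(u)$ in (3) is nonzero, so $d(Y_t)$ is uniform given those coefficients. The values $d(Y_t)$ at the first $N$ tests are therefore independent and uniform.

Suppose that $d(Y_t)\ne0$ at a test with $T_t=B+k$. If $k\in S_t$, the candidate is rejected. Otherwise $B\cup S_t$ belongs to $\mathcal D_{t+1}\setminus\mathcal D_t$, and this can happen at most $b$ times. So acceptance requires at least $N-b$ zeros among $N$ independent uniform values, which has probability at most $N^bq^{b-N}$.

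Summing over $e$, the probability that some wrong candidate is accepted is at most

$$N^b\,q^{\,m_k+b-N}.$$

Since $N-m_k=n^{3/4}-O(n^{2/3})$, this tends to zero uniformly in $q\ge2$. Sum over the receivers and fix a codebook whose error probability is at most the average. This proves the second assertion.

**Telling the receivers $S^n$.** Take $q=2^{Kn}$, so that one field element describes $S^n$. After slot $n$, send this element $\lceil\sqrt n\rceil$ times. All receivers get it with probability tending to one, and the limiting rates are unchanged. This proves the first assertion. ∎

## 3. Choosing the weights

Let $V_t=S_1\cup\dots\cup S_t$, with $V_0=\emptyset$. This is the set of receivers that would have heard a packet repeated $t$ times. For $B\ne[K]$, let

$$L(B)=\sum_{t\ge0}\Pr(V_t=B)\ \ge 0.$$

For nonempty $A$,

$$\sum_{B\subseteq[K]\setminus A}L(B)=\sum_{t\ge0}(1-p(A))^t=\frac1{p(A)}.\tag{4}$$

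### 3.1 Three receivers: achievability in (b)

Let $R\in\mathcal O$ be nonzero. Throughout, $\{i,j,k\}=\{1,2,3\}$. Put $\ell_0=L(\emptyset)$ and $\ell_i=L(\{i\})$. By (4),

$$1/p_{123}=\ell_0,\qquad 1/p_{kj}=\ell_0+\ell_i,\qquad 1/p_k\ge\ell_0+\ell_i+\ell_j.$$

Set $x_\emptyset=0$ and

$$x_k=R_k\ell_0,\qquad x_{ij}=\max(R_i\ell_j,\ R_j\ell_i),$$

and define $x_{123}$ so that the weights sum to one.

The inequalities (1) for the orderings $(k,i,j)$ and $(k,j,i)$ together say that $R_k/p_k+x_i+x_j+x_{ij}\le1$. Equivalently,

$$x_k+x_{ki}+x_{kj}+x_{123}\ge R_k/p_k.\tag{5}$$

To see that $x_{123}\ge0$, choose $k$ minimizing $\ell_k/R_k$ among the receivers with $R_k>0$. Then $x_{ki}=R_k\ell_i$ and $x_{kj}=R_k\ell_j$. Hence $x_k+x_{ki}+x_{kj}\le R_k/p_k$, and (5) gives $x_{123}\ge0$.

Now let $k$ be arbitrary. There are five $k$-cuts.

| Cut | Value |
|---|---|
| $\{\emptyset\}$ | $\alpha=x_kp_{123}$ |
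| $\{\emptyset,\{i\}\}$ | $\beta_i=(x_k+x_{ki})\,p_{kj}$ |
| $\{\emptyset,\{j\}\}$ | $\beta_j=(x_k+x_{kj})\,p_{ki}$ |
| $\{\emptyset,\{i\},\{j\}\}$ | $x_k(p_{ki}+p_{kj}-p_{123})+x_{ki}p_{kj}+x_{kj}p_{ki}=\beta_i+\beta_j-\alpha$ |
| $\{\emptyset,\{i\},\{j\},\{i,j\}\}$ | $(x_k+x_{ki}+x_{kj}+x_{123})\,p_k$ |

The fourth row uses the fact that $S$ lies outside that cut exactly when it meets both $\{k,i\}$ and $\{k,j\}$.

We have $\alpha=R_k$ and $\beta_i\ge R_k(\ell_0+\ell_i)p_{kj}=R_k$, and likewise $\beta_j\ge R_k$. So the first four values are at least $R_k$. The fifth is at least $R_k$ by (5). Theorem 2 applies. ∎

### 3.2 Symmetric channels and fair rates: achievability in (c) and (d)

For any channel, set $x_\emptyset=0$ and

$$x_T=\max_{k\in T}R_kL(T-k)\qquad(T\neq\emptyset).$$

These weights satisfy every cut inequality. Indeed, the sequence $V_t$ starts in any $k$-cut $\mathcal D$ and almost surely leaves it, because eventually $k\in V_t$. It leaves only once, because it is increasing. Hence

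$$c_k(\mathcal D)\ge R_k\sum_{B\in\mathcal D}L(B)\Pr(B\cup S\notin\mathcal D)=R_k\sum_{t\ge0}\Pr(V_t\in\mathcal D,\ V_{t+1}\notin\mathcal D)=R_k.$$

Suppose that the maximum defining $x_T$ is always attained at $k=\min T$. (An ordering condition of this kind also appears in [2].) Then (4) gives

$$\sum_Tx_T=\sum_kR_k\sum_{B\subseteq[K]\setminus[k]}L(B)=\sum_k\frac{R_k}{p([k])}.$$

So Theorem 2 applies whenever the last sum is at most one. It remains to check where the maximum is attained.

In case (c), $L(B)$ depends only on $|B|$. It suffices to number the receivers so that $R_1\ge\dots\ge R_K$.

In case (d), put $\varepsilon_k=1-p_k$. We may assume $|T|\ge2$, so the term $t=0$ of $L(T-k)$ vanishes. For $t\ge1$ and $k\in T$, independence gives

$$R_k\Pr(V_t=T-k)=\Pr(V_t=T)\cdot R_k\varepsilon_k\cdot\frac{\varepsilon_k^{\,t-1}}{1-\varepsilon_k^{\,t}}.$$

Both $R_k\varepsilon_k$ and $\varepsilon_k$ are nonincreasing in $k$, so the right side is too. Summing over $t$ shows that the maximum is attained at $\min T$. ∎

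### 3.3 The general inner bound: proof of (e)

The variables $w_k$ describe a flow, and a flow is at most any cut.

Fix $k$ and form a weighted directed graph on the subsets of $[K]$. For each $U\subseteq B\subseteq[K]-k$ and each $s\subseteq[K]$ with $s\not\subseteq B$, draw an arc

$$B\to U\cup s\qquad\text{of weight }w_k(B,U)\Pr(S=s).$$

Since $U\subseteq B$, the condition $s\not\subseteq B$ is equivalent to $U\cup s\not\subseteq B$. Thus (2c) says that the net outflow from each nonempty $E\subseteq[K]-k$ is nonnegative. No arc enters $\emptyset$, so (2b) says that the net outflow from $\emptyset$ is at least $R_k$.

Summing over the members of a $k$-cut $\mathcal D$ shows that the arcs leaving $\mathcal D$ have total weight at least $R_k$. Each such arc has $U\cup s\notin\mathcal D$ and $U\subseteq B\in\mathcal D$, and hence $U\in\mathcal D$. By (2a),

$$R_k\le\sum_{U\in\mathcal D}\sum_Bw_k(B,U)\Pr(U\cup S\notin\mathcal D)\le c_k(\mathcal D).$$

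Theorem 2 applies. ∎

## 4. The converse

We prove (a), even for decoders that know $S^n$. Entropies are to base $q$. Let $Z_A^t$ denote the outputs of the receivers in $A$ up to slot $t$, and let $M_B=(M_k)_{k\in B}$. Define

$$h(A,B)=\sum_{t=1}^nH(Y_t\mid Z_A^{t-1},M_B,S^{t-1})\in[0,n].$$

In slot $t$, the outputs of $A$ reveal $Y_t$ if $S_t$ meets $A$, and are all erasures otherwise. Also, $(S_t,\dots,S_n)$ is independent of the messages and $S^{t-1}$, which together determine $Y_t$ and $Z_A^{t-1}$. The chain rule therefore gives

$$H(Z_A^n\mid M_B,S^n)=p(A)\,h(A,B).$$

Let $k\notin B$ and $A=B+k$. If the code has error probability $\eta$, Fano's inequality gives

$$\begin{aligned}(1-\eta)m_k-1&\le I(M_k;Z_A^n\mid M_B,S^n)\\&=p(A)\,[h(A,B)-h(A,A)]\\&\le p(A)\,[h(B,B)-h(A,A)].\end{aligned}$$

The last step holds because conditioning does not increase entropy. Divide by $np(A)$ and sum over the initial segments $A$ of an ordering $\pi$, with $k$ the last element of $A$. The right side telescopes to at most $h(\emptyset,\emptyset)/n\le1$. Letting $n\to\infty$ and $\eta\to0$ gives (1).

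This proves (a) and the converse halves of (b)–(d). The proof of Theorem 1 is complete. ∎

## 5. Where the method stops

In random trials with independent erasures and $K=4,5,6$, Wang found no gap between his two bounds beyond numerical precision [1]. The cut description shows that a gap can occur.

**Proposition 3.** *Let $K=4$, with independent erasures and $(p_1,p_2,p_3,p_4)=(\frac12,\frac12,\frac12,\frac34)$. There is an $R\in\mathcal O$ for which no weights satisfy the hypothesis of Theorem 2.*

**Proof.** Let $R=\lambda(2,2,2,7)$, where $1/\lambda=\frac{212}{15}+\frac{64}{31}=16.197\ldots$. The left side of (1) equals one when receiver 4 is second or third in the ordering. It is less than $15.82\lambda$ when receiver 4 is first, and less than $16.18\lambda$ when it is last. Thus $R\in\mathcal O$.

Suppose that suitable weights exist. For $k\in A$, the $k$-cut consisting of all subsets of $[4]\setminus A$ has value

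$$p(A)\sum_{T:\,T\cap A=\{k\}}x_T.$$

Call $(k,A)$ *tight* if this value equals $R_k$. We use two facts.

First, if an ordering gives equality in (1), then all its pairs $(\pi(j),\{\pi(1),\dots,\pi(j)\})$ are tight. This is because the corresponding sums count each nonempty $T$ exactly once, and $\sum_Tx_T\le1$.

Second, if $(k,A)$ and $(k,A')$ are tight, then so is $(k,A\cup A')$. Indeed, $c_k(\mathcal D)$ is the weight leaving $\mathcal D$ in the graph with arcs $B\to B\cup s$ of weight $x_{B+k}\Pr(S=s)$. Checking each arc gives

$$c_k(\mathcal D\cap\mathcal D')+c_k(\mathcal D\cup\mathcal D')\le c_k(\mathcal D)+c_k(\mathcal D').$$

Both terms on the left are at least $R_k$. So both equal $R_k$ when the right side is $2R_k$.

The orderings with receiver 4 third make $(1,\{1,2\})$, $(1,\{1,3\})$, $(1,[4])$, $(4,\{1,3,4\})$ and $(4,\{2,3,4\})$ tight. Hence $(1,\{1,2,3\})$ and $(4,[4])$ are tight as well. In particular,

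$$x_1+x_{14}=\tfrac87R_1,\qquad x_1=\tfrac{32}{31}R_1,\qquad x_4+x_{14}=\tfrac{16}{15}R_4,\qquad x_4=\tfrac{32}{31}R_4.$$

The first two equations give $x_{14}=\frac{48}{217}\lambda$, and the last two give $x_{14}=\frac{112}{465}\lambda$. This is a contradiction. ∎

The rates covered by Theorem 2 form a closed convex set, which contains Wang's inner bound by Section 3.3. So for this channel, even the closed convex hull of his inner bounds is strictly smaller than $\mathcal O$. Whether another code achieves this $R$ is not decided here.
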